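\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Higher helicities determine ground state energy]{Higher helicities determine the ground state energy of flux tubes in codimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{helicity, Sakharov--Zeldovich problem, flux tubes, framed cobordism}

\begin{abstract}
Helicity prevents diffeomorphisms from reducing the energy of a field to zero. In $\R^3$ it is not the only obstruction, since a knotted flux tube keeps a positive energy even when its helicity vanishes. We find all of the obstructions for links of flux tubes carrying closed $n$-forms in $\R^m$, for every $m>n\geq 3$. Such a link relaxes to zero energy if and only if its higher helicities, the Whitehead--Novikov integrals, vanish. Except possibly for $3$-forms in $\R^5$, these integrals and the fluxes determine the infimum of the energy exactly, and the lower bound they provide is sharp up to a constant. The topology of the tubes, their knotting and all torsion invariants have no effect. In particular, if $n-1$ does not divide $m-1$, every link of flux tubes relaxes. The proof shows that surgery on a flux tube costs no energy, and so reduces the problem to a computation in the homotopy groups of a wedge of spheres.
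\end{abstract}
\maketitle

\section{Introduction}

The helicity of a divergence-free field on a domain in $\R^3$ is the average linking number of its field lines. Arnol'd \cite{Arnold} observed that it bounds the energy of the field from below, so a field with nonzero helicity cannot lose all of its energy when it is carried along by a fluid. This led to a variational problem that has guided the subject since. Given a field, what is the infimum of the energy of its images under diffeomorphisms, and when is it zero? The case of a rigidly rotating ball is the Sakharov--Zeldovich problem \cite[Chapter III]{AK}. For a knotted flux tube, the infimum is Moffatt's ground state energy \cite{Moffatt}.

In three dimensions helicity does not decide the matter. Freedman \cite{Freedman} and Freedman and He \cite{FH} proved that a knotted flux tube has positive ground state energy whatever its helicity. Results of this kind have driven a long search for ``higher'' helicities. Cantarella and Parsley \cite{CP} develop helicity for closed $(k+1)$-forms in $\R^{2k+1}$, show that it vanishes when $k$ is even, and determine the diffeomorphisms that preserve it. They also point out that for forms there is no need to restrict to volume-preserving maps. They close by asking for triple helicities and for finer invariants of flux tubes that would improve the energy bounds. Behind all of this work lie two questions. Is there a complete list of obstructions to relaxation? And how much of the topology of a flux tube does its ground state energy remember?

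We answer both questions for flux tubes carrying forms of any degree $n\geq3$, in any dimension. Throughout, $m>n\geq 3$, $U$ is the open unit ball in $\R^m$, and $I=[0,1]$.

\begin{definition}
A \emph{flux link} $L$ consists of closed connected $(m-n)$-manifolds $F_1,\dots,F_r$, a smooth embedding
\[
\tau\colon (F_1\sqcup\dots\sqcup F_r)\times I^n\to U,
\]
and \emph{fluxes} $\Phi_1,\dots,\Phi_r>0$. Its \emph{field} $B$ is the $n$-form equal to $\Phi_i\,dy_1\wedge\dots\wedge dy_n$ on the $i$-th tube, where $y$ is the $I^n$ coordinate, and to zero off the tubes. Its \emph{ground state energy} is
\[
E_p(L)=\inf_\varphi\|\varphi_*B\|_{L^p},
\]
where $\varphi$ ranges over the time-one maps of compactly supported isotopies of $U$.
\end{definition}

In the language of \cite{CP}, $B$ is a closed Dirichlet form on the union of the tubes. The \emph{leaves} $\tau(F_i\times\{y\})$ play the role of field lines. Shrinking the link shows that $E_p=0$ for $p<m/n$, so we always take $m/n\leq p\leq\infty$.

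When $m=j(n-1)+1$ for an integer $j$, a flux link has \emph{helicities of order $j$}. These are integrals $\mu_{i_1\dots i_j}$, recalled in Section~\ref{sec:helicities}, which we collect into a vector $\mu(L)$. For $j=2$ they are, up to sign, the linking numbers of leaves, and $\sum\Phi_{i_1}\Phi_{i_2}\mu_{i_1i_2}$ is the usual helicity. For $j=3$ they are triple helicities. When $n-1$ does not divide $m-1$ there are no such integrals, and we set $\mu(L)=0$.

\begin{theorem}\label{main}
Let $m>n\geq3$ and $m/n\leq p\leq\infty$, and let $L$ be a flux link.
\begin{enumerate}
\item $E_p(L)=0$ if and only if $\mu(L)=0$.
\end{enumerate}
If $(m,n)\neq(5,3)$, then in addition:
\begin{enumerate}
\setcounter{enumi}{1}
\item If $L'$ is a flux link with the same fluxes as $L$ and $\mu(L')=\mu(L)$, then $E_p(L')=E_p(L)$.
\item If $m=j(n-1)+1$, there is a constant $C$, depending only on $m$, $n$, $r$ and the fluxes, such that
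\[
C^{-1}|\mu(L)|^{1/j}\leq E_p(L)\leq C|\mu(L)|^{1/j}.
\]
\end{enumerate}
\end{theorem}

The leaves of $L$ and $L'$ in (2) need not even be homotopy equivalent. The lower bound in (3) is classical. The content of the theorem is that no other lower bound exists.

\begin{corollary}
If $n-1$ does not divide $m-1$, every flux link can be isotoped so that its field is uniformly as small as we like.
\end{corollary}

For example, tubes around Haefliger's knotted $3$-spheres in $\R^6$ \cite{H62} relax completely. So do tubes around the Borromean link of three $3$-spheres in $\R^6$. The classical trefoil and Borromean rings do not \cite{Freedman,FH}.

In the dimensions studied by Cantarella and Parsley, we learn that their helicity-preserving diffeomorphisms preserve the ground state energy too, and that nothing takes the place of helicity when $k$ is even.

\begin{corollary}\label{cor:cp}
Let $m=2k+1$ and $n=k+1$, with $k\geq2$. If $k$ is even, every single flux tube has $E_p=0$. If $k$ is odd, let $f$ embed the union of the tubes of $L$ in $U$ and preserve the helicity of all closed Dirichlet forms. Then $E_p(f(L))=E_p(L)$, whether or not $f$ extends to $U$.
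\end{corollary}

The closest earlier work belongs to quantitative topology. Gromov \cite{Gromov} bounded rational homotopy invariants of a map in terms of its $n$-dilation, which for a map to $S^n$ is the size of the pulled back volume form. In the other direction, Guth \cite{Guth07,Guth13} showed that a map $S^m\to S^n$, $m>n$, is homotopic to maps of arbitrarily small $n$-dilation if it is a suspension or if $m<2n-1$. He also extended Zeldovich's construction to tubes around circles in higher dimensions. In these situations distinct fibers are essentially unlinked. We must deal with leaves that are linked to all orders, and we may change the field only by an isotopy.

Here is a summary of the argument. Suppose first that a tube of unit flux can be cut lengthwise into $N$ tubes of flux $1/N$ which can be pulled apart. Each piece fits in its own ball of radius about $N^{-1/m}$, where its field has size about $N^{n/m-1}$. This tends to zero, and is the mechanism behind Zeldovich's example. In general the pieces cannot be pulled apart by an isotopy. We show, however, that $E_p$ depends only on the framed \emph{cobordism} class of the link. Up to cobordism the pieces do come apart, at the price of correction terms given by Whitehead products, and a double induction disposes of these. The plan of proving invariance under surgery and then computing in a cobordism group is borrowed from Gromov and Lawson's work on scalar curvature \cite{GL}.

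Section~\ref{sec:helicities} recalls the higher helicities. Section~\ref{sec:surgery} contains all of the analysis. We prove cobordism invariance in Section~\ref{sec:cobordism} and Theorem~\ref{main} in Section~\ref{sec:relax}, and finish with some open questions. Standard facts about framed cobordisms are collected in an appendix.

\section{Higher helicities of flux links}\label{sec:helicities}

\subsection{Links and homotopy classes}
Write $\ell=m-n$ for the dimension of the leaves. It will be convenient to let the $F_i$ be empty or disconnected. We then speak of a \emph{labelled link}, and keep the term \emph{flux link} for the case in which every $F_i$ is nonempty and connected. The definitions of $B$ and $E_p$ are unchanged.

By the isotopy extension theorem, $E_p$ is the infimum of $\|B\|_{L^p}$ over embeddings isotopic to $\tau$. By uniqueness of tubular neighborhoods, it depends only on the fluxes and the isotopy class of the normally framed, labelled submanifold $\bigsqcup F_i$.

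Let $P_r$ be a wedge of $r$ copies of $S^n=I^n/\partial I^n$, with inclusions $\iota_1,\dots,\iota_r$. Send the $i$-th tube to the $i$-th sphere by the coordinate $y$, and everything else to the base point. This defines the Pontryagin--Thom class $[L]\in\pi_m(P_r)$. Every class arises from a labelled link. Two links have the same class exactly when they are joined by disjoint framed cobordisms $W_1,\dots,W_r\subset U\times I$.

\subsection{The integrals}
Suppose $m=j(n-1)+1$, and regard $U$ as a subset of $S^m$. Choose an $n$-form of integral one supported in the interior of $I^n$, and let $\beta_i$ be its pullback to the $i$-th tube. All products $\beta_i\wedge\beta_{i'}$ vanish. We may therefore choose forms on $S^m$ successively so that
\[
dA_i=\beta_i,\qquad dA_{i_1\dots i_h}=\beta_{i_1}\wedge A_{i_2\dots i_h}\quad(2\leq h<j),
\]
because each right-hand side is closed and has degree less than $m$. The helicities of order $j$ are
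\[
\mu_{i_1\dots i_j}=\int_{S^m}\beta_{i_1}\wedge A_{i_2\dots i_j}.
\]
They generalize Whitehead's formula for the Hopf invariant. We use the following standard result of rational homotopy theory; see Haefliger \cite{H78}, Novikov \cite{Novikov}, and Sinha and Walter \cite{SW}.

\begin{theorem}\label{thm:hopf}
The vector $\mu(L)$ is independent of all choices and depends only on $[L]$. It is additive and induces an injective linear map on $\pi_m(P_r)\otimes\R$. If $n-1$ does not divide $m-1$, then $\pi_m(P_r)$ is finite. Thus in all cases $\mu(L)=0$ if and only if $[L]$ has finite order.
\end{theorem}

The next estimate is Arnol'd's inequality in this setting (compare \cite{Gromov,HR}).

\begin{proposition}\label{prop:lower}
If $m=j(n-1)+1$, then $|\mu(L)|\leq C\,E_p(L)^j$, where $C$ depends only on $m$, $n$, $r$ and the fluxes.
\end{proposition}

\begin{proof}
Measure a form of degree $h$ in the norm of $L^{m/h}$. These norms are submultiplicative under wedge products, up to a constant, by H\"older's inequality. For $2\leq h<m$, Hodge theory and the Sobolev inequality give every exact $h$-form $\omega$ on $S^m$ a primitive $A$ with $\|A\|_{L^{m/(h-1)}}\leq C\|\omega\|_{L^{m/h}}$ \cite{ISS}. Using these primitives we get
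\[
|\mu|\leq C\|B\|_{L^{m/n}}^j\leq C'\|B\|_{L^p}^j .
\]
The left side does not change under isotopy.
\end{proof}

\section{Surgery on a flux tube costs no energy}\label{sec:surgery}

It is easy to make part of a leaf small, by making it thin. Doing this to all the leaves at once concentrates the flux and makes the field large. We will repair the damage by moving the thin part rapidly as we pass from leaf to leaf, and then spreading the leaves apart where they are crowded.

\subsection{An averaging lemma}

\begin{lemma}\label{lem:average}
Let $1\leq\kappa<q$ be integers and let $0<\delta<1$. There are $\epsilon\in(0,\frac12)$, a smooth path $c$ from $I$ to the unit ball of $\R^q$, and a smooth function $S(a,\sigma)\geq0$ on $\R^q\times I$, vanishing for $|a|\geq2$, such that
\begin{enumerate}
\item $S+|\nabla_aS|\leq\delta$ and $\partial_\sigma S\geq0$ everywhere;
\item $\partial_\sigma S\geq\delta^{-1}\epsilon^{-\kappa}$ wherever $|a-c(\sigma)|\leq\epsilon$.
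\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth probability density $\nu$ supported in the open unit ball. Let $b$ be a smooth function supported in $\{|a|\leq2\epsilon\}$, with $0\leq b\leq\delta^{-1}\epsilon^{-\kappa}$ and with equality on the right for $|a|\leq\epsilon$. Writing $\|g\|_{C^1}=\sup(|g|+|\nabla g|)$, we have
\[
\|b*\nu\|_{C^1}\leq \|\nu\|_{C^1}\int b\leq C\delta^{-1}\epsilon^{q-\kappa}.
\]
Fix $\epsilon$ so that this is less than $\delta/2$.

We can approximate $\nu$ weakly by the distribution of a smooth loop $\gamma\colon\R/\Z\to\{|a|<1\}$: approximate $\nu$ by finitely many atoms, and let $\gamma$ rest at these and move quickly between them. The translates of $b$ and $\nabla b$ are bounded and equicontinuous. So for a good enough approximation, the function
\[
\bar b(a)=\int_0^1b(a-\gamma(\theta))\,d\theta
\]
also has $\|\bar b\|_{C^1}<\delta/2$. Now set
\[
c(\sigma)=\gamma(N\sigma),\qquad S(a,\sigma)=\int_0^\sigma b(a-c(\sigma'))\,d\sigma'.
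\]
By periodicity, $S-\sigma\bar b$ and its gradient in $a$ are $O(1/N)$ uniformly. Hence (1) holds for large $N$. Since $\partial_\sigma S=b(a-c(\sigma))$, (2) holds as well.
\end{proof}

We will use $S$ to replace the coordinate $\sigma$ by $s=\sigma+S(a,\sigma)$. The map $(a,\sigma)\mapsto(a,s)$ is an embedding, and scaling $S$ to zero gives an isotopy from it to the inclusion. On its image,
\begin{equation}\label{eq:dsigma}
d\sigma=\frac{ds-\nabla_aS\cdot da}{1+\partial_\sigma S}.
\end{equation}

\subsection{Flat tubes}
We first treat the simplest case. Call a tube \emph{flat} if, under some diffeomorphism $U\cong\R^{m-1}\times\R$, it has the form
\[
\tau(x,y',\sigma)=(\tau_0(x,y'),\sigma),\qquad x\in F,\quad y'\in I^{n-1},\quad\sigma\in I.
\]
The following is a version for isotopies of Guth's suspension construction \cite{Guth07}.

\begin{lemma}\label{lem:flat}
A flat tube has $E_\infty=0$.
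\end{lemma}

\begin{proof}
We may assume $|\tau_0|\leq1$. Apply Lemma~\ref{lem:average} with $q=m-1$ and $\kappa=n-1$, and consider the embedding
\[
(x,y',\sigma)\mapsto(a,\sigma+S(a,\sigma)),\qquad a=\epsilon\tau_0(x,y')+c(\sigma).
\]
It is isotopic to $\tau$, as we see by deforming $S$ and $c$ to $0$ and $\epsilon$ to $1$. Its image lies in a compact set independent of $\delta$. On that image, $y'$ is a fixed smooth function of $(a-c(\sigma))/\epsilon$. The terms of $dy'$ involving $c'(\sigma)\,d\sigma$ disappear when we wedge with $d\sigma$, so the field is at most $C\epsilon^{-(n-1)}|d\sigma|$. By \eqref{eq:dsigma} and Lemma~\ref{lem:average}, $|d\sigma|\leq C\delta\epsilon^{n-1}$ on the tube. The field is therefore at most $C\delta$, with $C$ independent of $\delta$.
\end{proof}

\subsection{Thin handles}
Let $J=[-1,2]$, write $F=\bigsqcup F_i$, and extend $\tau$ to an embedding of $F\times J^n$. Let $\Sigma$ be the $(\ell+1)$-manifold obtained from $F\times J$ by attaching a $k$-handle along $F_i\times\{-1\}$ for some $i$. (If $k=0$, we add a disjoint ball with label $i$.) Its boundary consists of $F\times\{2\}$ and a \emph{lower boundary} $F'$.

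\begin{definition}\label{def:surgery}
Suppose $\tau$ extends to an embedding of $\Sigma\times J^{n-1}$ in $U$. Frame $F'$ by its inward normal in $\Sigma$, followed by the $J^{n-1}$ directions. The resulting labelled link, with the same fluxes, is obtained from $L$ by a \emph{$k$-surgery}.
\end{definition}

This is the usual framed ambient surgery, and it preserves $[L]$. The embedding of $\Sigma\times J^{n-1}$ can be carried along by an ambient isotopy. So a surgery on $L$ can be performed on any embedding isotopic to $\tau$, with an isotopic result.

\begin{proposition}\label{prop:handle}
If $L'$ is obtained from $L$ by a $k$-surgery with $k\leq\ell-1$, then $E_p(L')\leq E_p(L)$.
\end{proposition}

\begin{proof}
By the preceding remark, it is enough to show that $E_p(L')\leq\|B\|_{L^p}$ for the given embedding. Constants below may depend on the embedding of $\Sigma\times J^{n-1}$ and on the fluxes, but not on $\eta$ or $\delta$.

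Let $t$ be the $J$ coordinate on $F\times J\subset\Sigma$. Prolong the core of the handle through $F\times J$ to a $k$-disk $\Gamma$ with boundary in $F\times\{2\}$. It has a neighborhood $\Gamma\times\R^q$ which misses $F'$, where
\[
q=\ell+1-k\geq2 .
\]
Call the $\R^q$ coordinate $a$. We choose this neighborhood to be a product over $J$ inside $F\times J$, so that $t$ does not depend on $a$.

Fix a small $\eta>0$. Let $\tilde t$ be a smooth function of $t$, with slope in $[0,1]$, equal to $t$ for $t\geq-\eta/2$ and to $-\eta$ for $t\leq-2\eta$. Extend it by $-\eta$ over the handle. Fix a smooth $\lambda\colon\R^q\to[0,2]$ which is radial, equals $2$ near $0$, vanishes outside the unit ball, and has no critical values in $(0,2)$. Take $\epsilon,c,S$ from Lemma~\ref{lem:average} with $\kappa=1$, and define a function on $\Sigma\times I$ by
\[
t'=\tilde t+\lambda\Bigl(\frac{a-c(\sigma)}{\epsilon}\Bigr).
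\]
Both the second term and $S$ are extended by zero outside $\Gamma\times\R^q$.

For fixed $\sigma$, we claim that every value in $I$ is a regular value of $t'$ on $\Sigma$. Where $\lambda=2$ we have $t'>1$. Where $0<\lambda<2$ the derivative in $a$ is nonzero. Where $\lambda=0$ and $t'\geq0$ we have $dt'=dt$. Moreover $t'<0$ on $F'$ and $t'>1$ on $F\times\{2\}$. Writing $(\sigma,z)\in I\times I^{n-2}$, we conclude that $(t',\sigma,z)$ is a proper submersion of the region
\[
\{0\leq t'\leq1\}\subset\Sigma\times I^{n-1}
\]
onto $I^n$. This region is therefore a labelled link. The same is true as we scale $c$ to zero. When $c=0$, the set $\{t'\geq\frac12\}\subset\Sigma$ is $F\times[\frac12,2]$ together with a thin neighborhood of $\Gamma$, and its lower boundary is parallel to $F'$. So our link is isotopic to $L'$.

Now move it by the embedding $(x,\sigma,z)\mapsto(x,s,z)$, where $s=\sigma+S(a,\sigma)$. By \eqref{eq:dsigma}, the field of the resulting link, divided by the flux, is
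\[
dt'\wedge d\sigma\wedge dz
=\frac{(d\tilde t+\epsilon^{-1}\nabla\lambda\cdot da)\wedge(ds-\nabla_aS\cdot da)\wedge dz}{1+\partial_\sigma S}.
\]
The denominator is at least $1$ everywhere, and at least $\delta^{-1}\epsilon^{-1}$ where $\nabla\lambda\neq0$. Since $|\nabla_aS|\leq\delta$, we get the pointwise bound
\[
|dt'\wedge d\sigma\wedge dz|\leq|d\tilde t\wedge ds\wedge dz|+C\delta .
\]
On the new link, the first term on the right vanishes outside
\[
\tau\bigl(F\times[-2\eta,1]\times[0,1+\delta]\times I^{n-2}\bigr),
\]
and on this set it is at most $|dt\wedge ds\wedge dz|$. The form $\Phi_i\,dt\wedge ds\wedge dz$ is a fixed smooth extension of $B$ beyond the $i$-th tube. Letting $\eta$ and $\delta$ tend to zero gives $E_p(L')\leq\|B\|_{L^p}$, for finite $p$ and for $p=\infty$.
\end{proof}

\section{Ground state energy is a cobordism invariant}\label{sec:cobordism}

A cobordism has handles of every index from $0$ to $\ell+1$, and Proposition~\ref{prop:handle} misses the top two. We now trade those for $2$-handles. This is where we use both the connectedness of the leaves and the hypothesis $n\geq3$.

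\begin{theorem}\label{thm:cobordism}
Suppose $\ell\geq3$. Let $L$ be a flux link, and let $L'$ be a labelled link with the same fluxes and with $[L']=[L]$. Then $E_p(L)\leq E_p(L')$. In particular, cobordant flux links with the same fluxes have the same ground state energy.
\end{theorem}

\begin{proof}
Take a framed cobordism $W=\bigsqcup W_i\subset U\times I$ from $L'$ up to $L$. By Appendix~\ref{app}, we may assume that each $W_i$ is connected, and that the height is a Morse function on $W$ whose critical points are ordered by index. Let $M$ be a level which separates the critical points of index at most $\ell-1$ from the others. Then $M$ is obtained from $L'$ by surgeries of index at most $\ell-1$, so
\[
E_p(M)\leq E_p(L').
\]
We will show that $L$ is obtained from $M$ by $2$-surgeries. Since $2\leq\ell-1$, this gives $E_p(L)\leq E_p(M)$ and completes the proof.

Reading $W$ from the top down, $M$ is obtained from $L$ by $0$-surgeries and $1$-surgeries. The cores of these handles are points and arcs. Since $1+(\ell+1)<m$, general position makes each core miss the $(\ell+1)$-manifold built at the earlier stages, apart from its attaching points. So we get a single embedding of $\Sigma\times J^{n-1}$ in $U$, where $\Sigma=\bigsqcup\Sigma_i$ is $F\times J$ with $0$-handles and $1$-handles attached, and the lower boundary of $\Sigma$ is $M$.

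The manifold $W_i$ is obtained from a copy of $\Sigma_i$ by attaching handles of index at least two, so $\Sigma_i$ is connected. We may therefore cancel all of its $0$-handles against $1$-handles. This changes the handle decomposition and leaves the embedding alone. Since $F_i$ is connected and $\ell\geq3$, there are then disjoint circles in $M$, one for each remaining $1$-handle, such that each circle meets the belt sphere of its own handle transversely once and misses the other belt spheres.

Push these circles off $\Sigma$ along the outward normal of its boundary. The manifold $\Sigma$ is a regular neighborhood in itself of a complex of dimension $\ell\leq m-3$, so $U\setminus\Sigma$ is simply connected. As $m\geq6$, the circles thus bound disjoint embedded disks which meet $\Sigma$ only along their boundaries and leave it in the outward direction.

Each disk has a trivial normal bundle of rank $m-2$. Along its boundary, the $J^{n-1}$ directions give $n-1$ independent sections, complementary to the normal bundle of the circle in $M$. The Stiefel manifold of $(n-1)$-frames in $\R^{m-2}$ is $(\ell-2)$-connected, hence simply connected, so these sections extend over the disk. A complementary subbundle, of rank $\ell-1$, thickens the disk to a $2$-handle attached to $\Sigma$.

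We now have an embedding of $\Sigma^+\times J^{n-1}$, where $\Sigma^+$ is $\Sigma$ with these $2$-handles attached. Its lower boundary is obtained from $M$ by $2$-surgeries. By the choice of the circles, the $2$-handles cancel the $1$-handles, so $\Sigma^+$ is the product of $F$ with an interval. Sliding along this product is a framed isotopy from the lower boundary to $L$.
\end{proof}

In the dimensions this theorem leaves out, we can argue directly.

\begin{lemma}\label{lem:low}
If $\ell\leq2$ and $L$ is a flux link with $\mu(L)=0$, then $E_\infty(L)=0$.
\end{lemma}

\begin{proof}
The $F_i$ are circles or orientable surfaces. We claim that they can be isotoped into disjoint balls, each as a hypersurface of an $(\ell+1)$-plane. If $m\geq2\ell+2$, this is general position.

The only other case is $(m,n)=(5,3)$. By Haefliger's theorem \cite{H63}, which applies when $2m>3(\ell+1)$, an embedding of $F$ is determined up to isotopy by the equivariant homotopy class of its Gauss map from $F\times F$ minus the diagonal to $S^4$. On $F_i\times F_{i'}$, $i\neq i'$, this class is given by a degree, which is the linking number $\pm\mu_{ii'}=0$. On $F_i\times F_i$ minus the diagonal it is unique, since the quotient by the involution is an open $4$-manifold. This proves the claim.

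Every map from $F_i$ to $O(n)$ is homotopic into $O(2)$, because $\pi_2(SO(n))=0$ and $H^1(F_i;\Z)\to H^1(F_i;\Z/2)$ is onto. So we may take the last $n-2\geq1$ framing vectors to be constant. Each tube is then flat in its own ball, and Lemma~\ref{lem:flat} applies.
\end{proof}

\section{When does a flux link relax?}\label{sec:relax}

\subsection{The energy of a homotopy class}
For $\alpha\in\pi_m(P_r)$, let $e(\alpha)$ be the infimum of $\|B\|_{L^\infty}$ over all labelled links of class $\alpha$ with unit fluxes. Any labelled link can be made into a flux link by $0$-surgeries and $1$-surgeries. When $\ell\geq3$, Theorem~\ref{thm:cobordism} says that
\begin{equation}\label{eq:class}
E_\infty(L)=e([L])\quad\text{for every flux link $L$ with unit fluxes.}
\end{equation}
Let $\psi_N\colon P_r\to P_{rN}$ be the map which pinches each sphere into $N$ spheres.

\begin{lemma}\label{lem:rules}
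The function $e$ has the following properties.
\begin{enumerate}
\item[(a)] We have $e(-\alpha)=e(\alpha)$ and
\[
e(\alpha_1+\dots+\alpha_N)\leq CN^{n/m}\max_h e(\alpha_h),
\]
where $C$ depends only on $m$ and $n$. In particular, the classes with $e=0$ form a subgroup.
\item[(b)] A map of wedges which sends each sphere identically onto a sphere does not increase $e$.
\item[(c)] If $\ell\geq3$, then $e(\alpha)\leq N^{-1}e(\psi_N\circ\alpha)$.
\item[(d)] Let $u>n$ and $\beta\in\pi_u(P_r)$. If $e(\beta)=0$, then the Whitehead product $[\beta,\iota_i]\in\pi_{u+n-1}(P_r)$ has $e([\beta,\iota_i])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A reflection of $U$ changes the sign of the class. To add $N$ classes, scale their links into disjoint balls of radius comparable to $N^{-1/m}$. Scaling by $\rho$ multiplies the size of the field by $\rho^{-n}$.

(b) Relabel the tubes.

(c) Let $L$ be a flux link of class $\alpha$, and let $t$ be the first coordinate on $I^n$. Choose $N$ disjoint closed intervals of length $1/2N$ in the interior of $I$. The parts of the tubes where $t$ lies in these intervals, each given its own label and unit flux, form a flux link $L_N$ of class $\psi_N\circ\alpha$. On these smaller tubes the field of $L_N$ is $2NB$. Given $\eta>0$, \eqref{eq:class} provides $\varphi$ with
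\[
2N|\varphi_*B|<e(\psi_N\circ\alpha)+\eta
\]
on the image of $L_N$. By continuity, the same holds when $t$ lies in some neighborhood $V$ of the intervals.

Replacing $t$ by $g(t)$, where $g$ is an increasing diffeomorphism of $I$, changes $L$ by an isotopy and changes its field to $g'(t)B$. We can choose $g$ with $g'\leq2$ everywhere and with $g'$ arbitrarily small outside $V$. The image of the new field under $\varphi$ is then bounded by $N^{-1}(e(\psi_N\circ\alpha)+\eta)$.

(d) Write
\[
S^{u+n-1}=(D^u\times S^{n-1})\cup(S^{u-1}\times D^n),
\]
and identify $U$ with the complement of a point on the common boundary. The Whitehead product is given by $\beta$ on the $D^u$ factor of the first piece, and by $\iota_i$ on the $D^n$ factor of the second. Fix a smaller ball $D'\subset D^u$. The product is then represented by $(L_\beta\times S^{n-1})\sqcup T$, where $L_\beta\subset D'$ is any link of class $\beta$, and $T$ is a tube with label $i$ around a standardly framed unknotted $S^{u-1}$.

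The tube $T$ is isotopic to a flat one. By Lemma~\ref{lem:flat}, an ambient isotopy makes its field less than $\eta$. Fix this isotopy. It carries $D'\times S^{n-1}$ to a fixed compact region disjoint from the image of $T$. The field of the image of $L_\beta\times S^{n-1}$ is the pullback of the field of $L_\beta$ by a fixed smooth map from this region to $D'$. Since $e(\beta)=0$, we can now choose $L_\beta$ to make it less than $\eta$ as well.
\end{proof}

\subsection{Classes of finite order}
We need some classical homotopy theory \cite[Chapters X and XI]{Whitehead}. A \emph{bracket of weight $j$} is an iterated Whitehead product of $j$ of the inclusions $\iota_i$, with repetitions allowed. It is a map from $S^{j(n-1)+1}$ to $P_r$.

\begin{enumerate}
\item[(H1)] (Hilton \cite{Hilton}.) For a finite wedge $P$ of simply connected spheres, $\pi_m(P)$ is the direct sum of the groups $\pi_m(S^{q(w)})$, included by composition with the basic brackets $w\colon S^{q(w)}\to P$.
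\item[(H2)] Whitehead products are bilinear and satisfy graded commutativity and the Jacobi identity. Hence a bracket of weight $j\geq2$ is a sum of terms $\pm[w',\iota_i]$ with $w'$ of weight $j-1$.
\item[(H3)] If $\gamma$ is a suspension, then $w\mapsto w\circ\gamma$ is additive. If $\gamma'$ is a suspension, then
\[
[w'\circ\gamma',\iota_i]=\pm[w',\iota_i]\circ\Sigma^{n-1}\gamma'.
\]
Here and for the rest of this section, $\Sigma$ denotes suspension.
\item[(H4)] (Freudenthal and Serre.) Let $s\geq1$. Suspension $\pi_{h+s}(S^h)\to\pi_{h+1+s}(S^{h+1})$ is onto for $h\geq s+1$, and in this range the second group is finite.
\end{enumerate}

\begin{proposition}\label{prop:torsion}
If $\alpha\in\pi_m(P_r)$ has finite order, then $e(\alpha)=0$.
\end{proposition}

\begin{proof}
We fix $n$ and induct on $m$, treating all $r$ at once. Lemma~\ref{lem:low} and Theorem~\ref{thm:hopf} cover $m\leq n+2$, so let $m\geq n+3$.

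By (H1) and Lemma~\ref{lem:rules}(a), it is enough to show that $e(w\circ\gamma)=0$ whenever $w$ is a bracket of weight $j$ in a finite wedge of $n$-spheres and $\gamma\in\pi_m(S^q)$ has finite order, where $q=j(n-1)+1$. If $q\geq m$, then $\gamma=0$. We may therefore use downward induction on $j$, and assume that $q<m$ and that the claim holds for all larger weights. There are two cases.

\smallskip
\emph{Case 1: $m>jn$.} Here we subdivide. By bilinearity,
\[
\psi_N\circ w=w_1+\dots+w_K,\qquad K=N^j,
\]
where each $w_h$ has the same pattern of brackets as $w$. So each $w_h$ is a relabelling of one fixed bracket $w^0$ in $j$ distinct spheres. By Lemma~\ref{lem:rules}(b), $e(w_h\circ\gamma)\leq e(w^0\circ\gamma)$, which is finite and independent of $N$.

Let $\kappa_1,\dots,\kappa_K$ be the inclusions of $S^q$ into a wedge of $K$ copies of $S^q$. By (H1),
\[
(\kappa_1+\dots+\kappa_K)\circ\gamma=\sum_h\kappa_h\circ\gamma+\sum_vv\circ\gamma_v ,
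\]
where $v$ runs over basic brackets of weight at least two in the $\kappa_h$. (The terms of weight one are identified by projecting to each sphere.) The left side is additive in $\gamma$, so it has finite order, and hence so does each $\gamma_v$. Substituting $w_h$ for $\kappa_h$ turns each $v$ into a bracket of weight at least $2j$. By the downward induction,
\[
\psi_N\circ w\circ\gamma=\sum_{h=1}^Kw_h\circ\gamma+\rho,\qquad e(\rho)=0.
\]
Parts (c) and (a) of Lemma~\ref{lem:rules} now give
\[
e(w\circ\gamma)\leq CN^{-1}(N^j+1)^{n/m}\,e(w^0\circ\gamma).
\]
Since $jn<m$, the right side tends to zero as $N\to\infty$.

\smallskip
\emph{Case 2: $m\leq jn$.} Here we desuspend. Put $s=m-q$. Then $1\leq s\leq j-1$, so $j\geq2$. Put $h=(j-1)(n-1)=q-n$. Since $n\geq3$,
\[
h\geq2(j-1)\geq s+1 .
\]
By (H4), $\gamma=\Sigma^n\gamma''$ for some $\gamma''\in\pi_{h+s}(S^h)$, and $\gamma'=\Sigma\gamma''$ has finite order. By (H2) and (H3), $w\circ\gamma$ is a sum of terms
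\[
\pm[w',\iota_i]\circ\Sigma^{n-1}\gamma'=\pm[w'\circ\gamma',\iota_i].
\]
Each $w'\circ\gamma'$ is a class of finite order in $\pi_{m-n+1}$ of the wedge, and $n<m-n+1<m$. By the induction on $m$ it has $e=0$. Parts (d) and (a) of Lemma~\ref{lem:rules} give $e(w\circ\gamma)=0$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Changing the fluxes changes $E_p$ by a bounded factor, and $E_p\leq CE_\infty$.

(1) If $E_p(L)=0$, then $\mu(L)=0$ by Proposition~\ref{prop:lower}. Conversely, suppose $\mu(L)=0$. If $\ell\leq2$, we use Lemma~\ref{lem:low}. If $\ell\geq3$, then $[L]$ has finite order by Theorem~\ref{thm:hopf}, and we use Proposition~\ref{prop:torsion} and \eqref{eq:class}.

If $\ell\leq2$ and $(m,n)\neq(5,3)$, then $n-1$ does not divide $m-1$ and all ground state energies vanish. So in proving (2) and (3) we may assume $\ell\geq3$.

(2) The class $[L]-[L']$ has finite order. Put $L'$ in any position in its isotopy class, and choose a ball in $U$ disjoint from it. By Proposition~\ref{prop:torsion}, this ball contains a labelled link of class $[L]-[L']$, with the given fluxes, whose field is arbitrarily small. Its union with $L'$ is a labelled link of class $[L]$. Theorem~\ref{thm:cobordism} gives $E_p(L)\leq E_p(L')$, and the situation is symmetric.

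(3) The lower bound is Proposition~\ref{prop:lower}. For the upper bound, fix links $L^1,\dots,L^b$ with unit fluxes whose classes form a basis of $\pi_m(P_r)$ modulo torsion. Modulo torsion we have $[L]=\sum k_h[L^h]$, and $|k_h|\leq C|\mu(L)|$ by Theorem~\ref{thm:hopf}.

Replace each tube of $L^h$ by $N$ parallel tubes of unit flux, as in the proof of Lemma~\ref{lem:rules}(c), but keep the original labels. The field is then at most $CN$. Each new form $\beta_i$ is the pullback to the old tube of a form of integral $N$, so $\mu$ is multiplied by $N^j$. The class of the new link is therefore $N^j[L^h]$ modulo torsion.

By the Hilbert--Waring theorem, $|k_h|$ is a sum of a bounded number of $j$-th powers $N^j$, and each of these has $N\leq|k_h|^{1/j}$. So $[L]$ is the sum of a class of finite order and a bounded number of classes with $e\leq C|\mu(L)|^{1/j}$. Lemma~\ref{lem:rules}(a), Proposition~\ref{prop:torsion} and \eqref{eq:class} finish the proof.
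\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cp}]
Here $j=2$. If $k$ is even, then $A_1$ has even degree and $\mu_{11}=\frac12\int d(A_1\wedge A_1)=0$, so part (1) applies. If $k$ is odd, Stokes' theorem shows that the matrix $(\mu_{ii'})$ is symmetric. Its quadratic form is, up to a fixed sign, the helicity of the field as a function of the fluxes. Since $f$ preserves this quadratic form, it preserves $\mu$, and part (2) applies.
\end{proof}

\section{Future Directions}

\subsection{Two-forms}
Theorem~\ref{main} is false for $n=2$, and it says nothing about the existence of a triple helicity in $\R^3$. Knotted tubes in $\R^3$ are counterexamples \cite{FH}. For $p=\infty$, so is a tube in $\R^4$ which represents the nonzero class of $\pi_4(S^2)$, because an area-decreasing map between round unit spheres of dimension at least two is null-homotopic \cite{TW}. Proposition~\ref{prop:handle} is still valid for $n=2$, but the handle trading of Section~\ref{sec:cobordism} is not.

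\begin{question}
For $n=2$ and large $m$, does every flux link with $[L]=0$ have $E_\infty(L)=0$?
\end{question}

\subsection{Surfaces in $\R^5$}
For $(m,n)=(5,3)$ we have proved the criterion (1) and the lower bound in (3), but not the rest of the theorem. By Proposition~\ref{prop:handle}, adding handles to the leaves does not raise the ground state energy. We do not know whether it can lower it.

\subsection{Incompressible motions and open leaves}
As in \cite{CP}, we have allowed all diffeomorphisms. Under volume-preserving ones the energy will also depend on how volume is distributed among the leaves, so part (2) would have to be reformulated. It would be interesting to know whether part (1) holds as it stands, and whether it has an analogue for decomposable closed forms whose leaves are not compact.

\appendix
\section{Critical points of framed cobordisms}\label{app}

We record the standard facts used in Section~\ref{sec:cobordism}; see \cite{H62} for framed ambient surgery and \cite{BP} for embedded Morse theory. Let $W\subset U\times I$ be a compact framed cobordism of dimension $\ell+1$ and codimension $n$.

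\smallskip
\emph{Connecting components.} Join two components by an arc whose interior misses $W$, and which leaves each of them in the direction opposite to the first framing vector. The other $n-1$ framing vectors extend to independent normal fields along the arc, because the relevant Stiefel manifold is connected. This is the data for a framed $1$-surgery. So we can make each $W_i$ connected without changing its boundary. The same construction connects the components of a labelled link.

\smallskip
\emph{Ordering critical points.} After a small perturbation the height is a Morse function on $W$. The embedded rearrangement theorem \cite{BP} states that in codimension at least two, $W$ can be isotoped so that critical points of lower index lie below those of higher index. The framing and the labels are carried along by the isotopy.

\smallskip
\emph{Passing a critical point.} Between critical values, the levels of $W$ are framed links which change by isotopy. Near a critical point of index $k$, we may take $W$ to be the graph of a nondegenerate quadratic form of index $k$ over a plane $\R^{\ell+1}\subset\R^m$. Just below the critical value the level is a quadric in this plane, and passing the critical value attaches a $k$-handle inside the plane.

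Since a neighborhood of the critical point in $W$ is contractible, we can homotope the framing there to consist of a normal to the graph in $\R^{\ell+1}\times\R$, followed by a constant frame of the complementary $\R^{n-1}$. Either sign of the first vector is available, because we may also reverse one of the others. We choose the sign which points away from the handle. The change of level is then a $k$-surgery in the sense of Definition~\ref{def:surgery}. Applying the same argument to the reversed height shows that passing the critical point downward is an $(\ell+1-k)$-surgery.

\end{document}
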